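\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\ld}{\operatorname{ld}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\df}[1]{\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A Lax theorem for partially commuting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

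\begin{abstract}
By the solution of the Lax conjecture \cite{HV07}, a real stable polynomial in two commuting variables is the determinant of a linear matrix inequality (LMI). The analogous statement holds in any number of free variables \cite{Vol19}. This paper treats variables which commute along the edges of a graph $\Gamma$.

If $\Gamma$ is bipartite, for instance if the variables form two free families which commute with each other, then every real stable matrix polynomial $p$ satisfies
\[
\det p(X)=c^{\,n}\det\Big(A_0\otimes I+\sum_v A_v\otimes X_v\Big)
\]
at all $n\times n$ tuples $X$ obeying the commutation relations. Here $A_0=A_0^*$ and $A_v\succeq0$, and stability includes a bound on $p^{-1}$ independent of $n$. If $\Gamma$ is only triangle-free, $\det p$ is a quotient of two such determinants.

The proof rests on a second result: every inner function in these variables has a unitary realization if and only if $\Gamma$ is triangle-free. This gives an exact certificate, with degree bounds, for a class of polynomials nonnegative on a two-sided variety intersect a convex set. The two results unify
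\begin{enumerate}[\rm(1)]
\item the hermitian Helton--Vinnikov theorem and the realization theorem of Agler and Kummert, where $\Gamma$ is one edge;
\item their free analogs, where $\Gamma$ has no edges.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

This section defines the objects of the paper and states the results. The main one is Theorem \ref{thm:lax} in \S\ref{sub:main}. The realization theorem behind it is stated in \S\ref{sub:inner}, and \S\ref{sub:guide} discusses earlier work and gives a guide to the proofs.

\subsection{Notation}
Let $\CC^{k\times k}\langle x\rangle$ denote the $k\times k$ matrix polynomials in the noncommuting variables $x=(x_1,\dots,x_g)$. Such a polynomial $p=\sum_w p_w w$ is evaluated at a tuple $X$ of $n\times n$ matrices by $p(X)=\sum_w p_w\otimes w(X)$. Tensor factors $I$ are often suppressed. We write $\im X=(X-X^*)/2i$, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

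A \df{graded space} is a Hilbert space $E=E_1\oplus\dots\oplus E_g$. Given variables $z=(z_1,\dots,z_g)$ we put
\[
Z=z_1I_{E_1}\oplus\dots\oplus z_gI_{E_g}.
\]

\subsection{Partially commuting varieties}
Fix a simple graph $\Gamma$ with vertices $1,\dots,g$, and write $u\sim v$ if $uv$ is an edge. Let
\[
\cV_\Gamma(n)=\{X\in(\CC^{n\times n})^g\mid X_uX_v=X_vX_u\text{ whenever }u\sim v\},\qquad
\cV_\Gamma=\bigcup_n\cV_\Gamma(n).
\]
The complete graph gives commuting tuples and the graph without edges gives free ones. A complete bipartite graph gives two free families commuting with each other, such as $(X\otimes I,\,I\otimes Y)$.

\subsection{Linear pencils and stable polynomials}\label{sub:main}
A \df{definite pencil} is a polynomial
\[
L=A_0+A_1x_1+\dots+A_gx_g,\qquad A_0=A_0^*,\quad A_1,\dots,A_g\succeq0,\quad A_1+\dots+A_g=I.
\]

\begin{definition}\label{def:stable}
A polynomial $p\in\CC^{k\times k}\langle x\rangle$ is \df{stable} on $\cV_\Gamma$ if the following holds for each compact subset $K$ of the open upper half-plane. There is a constant $M$ such that $p(X)$ is invertible and $\|p(X)^{-1}\|\le M$ for all tuples $X\in\cV_\Gamma$ of normal matrices with spectra in $K$. It is \df{real stable} if, in addition, the one-variable polynomial $\det p(t,\dots,t)$ has only real zeros.
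\end{definition}

Definite pencils are real stable, since $\im X_v\succeq\varepsilon I$ for all $v$ implies $\im L(X)\succeq\varepsilon I$. For commuting variables the definition is the classical one. By taking direct sums one sees that the bound $M$ exists as soon as $p$ is invertible at the corresponding tuples of normal Hilbert space operators.

\begin{theorem}[Lax theorem]\label{thm:lax}
Let $p\in\CC^{k\times k}\langle x\rangle$ be real stable on $\cV_\Gamma$.
\begin{enumerate}[\rm(1)]
\item If $\Gamma$ is bipartite, then there are a definite pencil $L$ and a constant $c\ne0$ such that
\begin{equation}\label{eq:lax}
\det p(X)=c^{\,n}\det L(X)\qquad\text{for all $n$ and all }X\in\cV_\Gamma(n).
\end{equation}
The size of $L$ is the degree of $\det p(t,\dots,t)$.
\item If $\Gamma$ is triangle-free, then there are definite pencils $L_1,L_2$ and a constant $c\ne0$ such that
\[
\det p(X)\,\det L_2(X)=c^{\,n}\det L_1(X)\qquad\text{for all $n$ and all }X\in\cV_\Gamma(n).
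\]
\end{enumerate}
If $\Gamma$ contains a triangle, then some scalar real stable polynomial has no representation \eqref{eq:lax}.
\end{theorem}

\begin{proof}
See \S\ref{sub:cayley} and \S\ref{sub:triangle}.
\end{proof}

In particular, the hyperbolicity region of $p$ is the variety intersect a free spectrahedron.

\begin{corollary}\label{cor:lmi}
In the setting of Theorem {\rm\ref{thm:lax}(1)}, let $X\in\cV_\Gamma$ be a hermitian tuple. Then $p(X_1+tI,\dots,X_g+tI)$ is invertible for all $t>0$ if and only if $L(X)\succeq0$.
\end{corollary}

For one central variable together with any number of free ones, the bound in Definition \ref{def:stable} is automatic.

\begin{corollary}\label{cor:star}
Suppose $\Gamma$ has no edges or is a star. Then $p$ has a representation \eqref{eq:lax} if and only if $\det p(X)\neq0$ for every $X\in\cV_\Gamma$ whose imaginary parts $\im X_v$ are all positive definite or all negative definite.
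\end{corollary}

Both corollaries are proved in \S\ref{sub:cor}.

\subsection{Inner functions and a Randstellensatz}\label{sub:inner}
Let $G$ be the right-angled Artin group
\[
G=\langle z_1,\dots,z_g\mid z_uz_v=z_vz_u\text{ for }u\sim v\rangle,
\]
and let $G^+$ be the submonoid generated by $z_1,\dots,z_g$. Write $|w|$ for the word length of $w\in G$. For $w\in G^+$, let $|w|_v$ be the number of occurrences of $z_v$ in $w$.

Given a Hilbert space $\cU$, we write elements of $\ell^2(G;\cU)$ as series $\xi=\sum_w\xi_ww$, and identify $\cU$ with the series supported at $1$. The group acts by the right translations $\xi\mapsto\xi w$. An \df{inner function} is a unitary operator $\phi$ on $\ell^2(G;\cU)$ which commutes with right translations and maps $\cU$ into $\ell^2(G^+;\cU)$. It acts as left multiplication by a series $\sum_{w\in G^+}\phi_ww$ with $\phi_w\in B(\cU)$. For the complete graph these are the usual inner functions on the polydisc with unitary boundary values.

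\begin{theorem}[Realization theorem]\label{thm:real}
Suppose $\Gamma$ is triangle-free and $\phi$ is inner. Then there are a graded space $E$ and a unitary $V=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ on $\cU\oplus E$ such that, as formal series,
\begin{equation}\label{eq:tf}
\phi=A+B(I-ZD)^{-1}ZC .
\end{equation}
Moreover, the series $\omega=B(I-ZD)^{-1}$ maps each $E_v$ isometrically into $\ell^2(G^+;\cU)$. If $\dim\cU<\infty$, then
\begin{equation}\label{eq:dim}
\dim E_v=\sum_{w\in G^+}|w|_v\,\|\phi_w\|_2^2 .
\end{equation}
If $\Gamma$ contains a triangle, then some scalar inner function is not of the form \eqref{eq:tf} with $V$ unitary.
\end{theorem}

\begin{proof}
See \S\ref{sub:proofreal} and \S\ref{sub:triangle}.
\end{proof}

\begin{corollary}[Randstellensatz]\label{cor:rand}
Suppose $\Gamma$ is triangle-free and $\phi\in\CC^{k\times k}\langle z\rangle$ has degree $\delta$. Then $\phi(W)$ is unitary for every tuple $W\in\cV_\Gamma$ of unitaries if and only if
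\[
I-\phi\phi^*=\sum_{v=1}^g\omega_v(1-z_vz_v^*)\,\omega_v^*+\iota .
\]
Here the $\omega_v$ are matrix polynomials in $z$ of degree less than $\delta$, with at most $k\delta$ columns in total. The entries of $\iota$ lie in the $*$-ideal generated by the commutators $z_uz_v-z_vz_u$ with $u\sim v$.
\end{corollary}

\begin{proof}
See \S\ref{sub:proofreal}.
\end{proof}

Thus such a $\phi$ is contractive at all tuples of contractions which commute according to $\Gamma$. This does not come from a unitary dilation: Op\v ela \cite{Ope06} showed that dilations can fail to exist whenever $\Gamma$ has a cycle.

\subsection{Context and Reader's Guide}\label{sub:guide}
Convex free semialgebraic sets are defined by LMIs \cite{HM12,HKMV21}. Helton, Klep and Nelson \cite{HKN14} gave a perfect Positivstellensatz on the intersection of such a set with the variety of a left module, and a Randstellensatz describing its defining polynomials. The varieties $\cV_\Gamma$ come from two-sided ideals, and for them no such general certificate can be expected. Indeed, positivity in the tensor product of two free algebras is undecidable \cite{MSZ}. The results above show that the LMI theory of defining polynomials nevertheless extends to that algebra.

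For one edge, Theorem \ref{thm:lax}(1) is the hermitian version of the Lax conjecture, in its formulation for stable polynomials \cite{Vin93,HV07,LPR05,BB10}. The proof given here does not use that case. Without edges it is the real case of Vol\v ci\v c's theorem \cite{Vol19}. For many commuting variables, even the set-theoretic form of the conjecture has recently been reported to fail \cite{OAI26}. For one edge, Theorem \ref{thm:real} is due to Agler \cite{Agl90} and Kummert \cite{Kum89}. For free variables see \cite{AK06,BGM06}. I know of no earlier version of either theorem for two commuting free families.

Several ideas are borrowed. Realizing in one variable and then taking a spectral factor in the other is Kummert's strategy. It was applied to determinantal representations in \cite{GKVW16,Kne16}. The subspaces in Lemma \ref{lem:wander} generalize the extremal Agler subspaces of \cite{BSV05,BK13}, and commutators with half-space projections are familiar from \cite{JV84}. The factorization in Lemma \ref{lem:gauge} is Popescu's \cite{Pop95}.

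The obstacle to Kummert's strategy is that a positive function of several free unitaries need not be a single hermitian square. It is overcome in two ways. In \S\ref{sec:real} the required orthogonality is read off from supports, taken both before and after applying $\phi$. In \S\ref{sec:det} we factor only on Fock space, and an inequality for the Fuglede--Kadison determinant then forces unitarity on the whole group.

Two questions remain open. I do not know whether $L_2$ can be omitted for triangle-free graphs with an odd cycle. Nor do I know whether the bound in Definition \ref{def:stable} follows, for all bipartite graphs, from invertibility at matrices.

\S\ref{sec:group} collects standard facts about $G$. \S\ref{sec:real} proves the realization theorem. \S\ref{sec:det} proves the polydisc version of the Lax theorem, and \S\ref{sec:main} deduces the statements of \S\ref{sub:main}.

\section{The Group of a Commutation Graph}\label{sec:group}

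This section records what is needed about $G$, $G^+$ and the regular representation. From here until \S\ref{sub:triangle}, the graph $\Gamma$ is triangle-free. Let $F_v\subseteq G$ be the subgroup generated by the $z_u$ with $u\sim v$. No two of these generators are adjacent, so $F_v$ is free on them.

\subsection{Half-spaces}
Consider the Cayley graph of $G$ with oriented edges $w\to z_vw$ labelled $v$. The group acts on it from the right. It is the $1$-skeleton of a CAT(0) square complex, and we use the following facts \cite{Sag95,Cha07}.

\begin{enumerate}[\rm(H1)]
\item Each edge is dual to exactly one hyperplane, which splits $G$ into two \df{half-spaces}. The edges joining these two half-spaces are those dual to the hyperplane. They all have the same label and point into the same half-space, which we call \df{positive}. The edges dual to the same hyperplane as $1\to z_v$ are the $f\to z_vf$ with $f\in F_v$.
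\item A path is a geodesic if and only if it meets no hyperplane twice.
\item Two hyperplanes, or their half-spaces, \df{cross} if all four intersections of their half-spaces are nonempty. This happens exactly when they are dual to adjacent sides of a square. In that case their labels are adjacent in $\Gamma$.
\end{enumerate}

A positive half-space $J$ satisfies $G^+J\subseteq J$ by (H1). By (H2),
\begin{equation}\label{eq:cone}
G^+=\bigcap\{J\mid J\text{ is a positive half-space containing }1\}.
\end{equation}

Fix $v$. Let $H$ be the positive half-space of the edge $1\to z_v$, so that $HF_v=H$. The hyperplanes crossing $H$ correspond bijectively to the edges of the Cayley tree of $F_v$. By (H3) no two of them cross each other. For two of them, three of the four intersections of half-spaces already meet $F_v$, so the fourth is empty. Hence
\begin{equation}\label{eq:tree}
\text{half-spaces crossing $H$ are disjoint if their intersections with $F_v$ are.}
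\end{equation}

Let $G'$ be generated by the $z_u$ with $u\ne v$. Then $G$ is the HNN extension of $G'$ in which $z_v$ centralizes $F_v$. The branches of the Bass--Serre tree at the vertex $G'$ give the partition
\begin{equation}\label{eq:partition}
G=G'\ \sqcup\ \bigsqcup_{b}Hb\ \sqcup\ \bigsqcup_{b}(Hz_v^{-1}b)^c,
\end{equation}
where $b$ runs over representatives of the cosets $F_vb$ in $G'$.

\subsection{The positive monoid}
The occurrences of letters in a word for $w\in G^+$ carry a partial order. It is generated by declaring an occurrence to lie below every later occurrence of an equal or non-adjacent letter. This order depends only on $w$, and the left divisors of $w$ correspond to its down-sets \cite{DR95}.

\begin{lemma}\label{lem:monoid}
Let $s_1,\dots,s_a$ be pairwise non-adjacent generators, and let $G'$ be generated by the remaining ones. Let $F_i^+$ be the free monoid on the neighbors of $s_i$. Let $R_i$ be the set of $b\in G'^+$ which have no neighbor of $s_i$ as a left divisor. Then:
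\begin{enumerate}[\rm(1)]
\item for each $i$, the monoid $G'^+$ is the disjoint union of the sets $F_i^+b$, $b\in R_i$;
\item the sets $G'^+$ and $G^+s_ib$, for $1\le i\le a$ and $b\in R_i$, are pairwise disjoint.
\end{enumerate}
\end{lemma}

\begin{proof}
A factorization $w=fb$ with $f\in F_i^+$ has $b\in R_i$ exactly when $f$ is the largest down-set of $w$ consisting of neighbors of $s_i$. This proves (1).

The occurrences of $s_1,\dots,s_a$ in $w=w's_ib$ are totally ordered, and the displayed one is the last. No minimal letter of $b$ is adjacent to $s_i$, so $b$ consists of exactly the occurrences above the displayed one. Thus $w$ determines $i$ and $b$.
\end{proof}

\subsection{The regular representation}\label{sub:regular}
Let $\lambda$ be the left regular representation of a right-angled Artin group. Such a group is residually finite. It also has rapid decay \cite{Haa79,CR05}: there are $C,\kappa$ with $\|\lambda(f)\|\le C(1+m)^\kappa\|f\|_{\ell^2}$ whenever $f$ is supported on words of length at most $m$.

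For a matrix series $f=\sum_w f_ww$ on the positive monoid, put $\|f\|_2^2=\sum_w\|f_w\|_2^2$. If this is finite and $0<\sigma<1$, then
\[
f(\sigma\lambda)=\sum_m\sigma^m\sum_{|w|=m}f_w\otimes\lambda(w)
\]
converges absolutely in norm. This evaluation respects products. On a $\|\cdot\|_2$-bounded set of series, coefficientwise convergence implies norm convergence of the evaluations.

On matrices over the group von Neumann algebra we use the trace $\tr$ for which the $r\times r$ identity has trace $r$, and the corresponding norm $\|\cdot\|_2$. Let
\[
\ld(a)=\tr\log|a|\in[-\infty,\infty)
\]
be the logarithm of the Fuglede--Kadison determinant. It has the following properties \cite{FK52,Bro86}.
\begin{enumerate}[\rm(D1)]
\item It is additive on products and on the diagonal blocks of block triangular matrices, and it is upper semicontinuous in norm.
\item If $a$ has spectral radius less than $1$, then $\ld(I-a)=-\operatorname{Re}\sum_{m\ge1}\tr(a^m)/m$.
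\item The function $\alpha\mapsto\ld(I-\alpha a)$ is subharmonic on $\CC$.
\end{enumerate}

\section{Realization of Inner Functions}\label{sec:real}

In this section Theorem \ref{thm:real} is proved by removing one variable at a time.

Let $\phi$ be inner. For $S\subseteq G$ write $\ell^2(S)$ for $\ell^2(S;\cU)$. Let $P_S$ be the projection onto this subspace, and put $P'_S=\phi P_S\phi^*$. Since $\phi$ is unitary and supported on $G^+$, every positive half-space $J$ satisfies
\begin{equation}\label{eq:mono}
\phi\,\ell^2(J)\subseteq\ell^2(J),\qquad \ell^2(J^c)\subseteq\phi\,\ell^2(J^c).
\end{equation}

\subsection{The flux through a hyperplane}
Fix $v$, write $F=F_v$, and let $H$ be the positive half-space of $1\to z_v$. The \df{flux space}
\[
\cE=\ell^2(H)\ominus\phi\,\ell^2(H)
\]
is the range of $P_H-P'_H$. It is invariant under right translation by $F$.

\begin{lemma}\label{lem:wander}
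There is a closed subspace $\cW\subseteq\cE$ with the following properties.
\begin{enumerate}[\rm(1)]
\item $\cE=\bigoplus_{f\in F}\cW f$, an orthogonal sum.
\item If $J$ is a positive half-space which crosses $H$ and $1\notin J$, then $\cW\perp\cE\cap\ell^2(J)$.
\item $\cW z_v^{-1}\subseteq\ell^2(G^+)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a positive half-space $J$ crossing $H$ define
\[
\cE(J)=\cE\cap\ell^2(J),\qquad \cE(J^c)=\cE\ominus\cE(J).
\]
We claim that
\begin{equation}\label{eq:neg}
\cE(J^c)\subseteq\phi\,\ell^2(J^c).
\end{equation}
Indeed, $\cE(J^c)$ is the closure of $(P_H-P'_H)\ell^2(J^c)$. Let $\xi\in\ell^2(J^c)$. Then both $\xi$ and $P_H\xi$ lie in $\phi\ell^2(J^c)$ by \eqref{eq:mono}. So does $P'_H\xi$, because $P'_H$ commutes with $P'_{J^c}$. This proves \eqref{eq:neg}.

Next, if $K_1,K_2$ are disjoint half-spaces crossing $H$, then $\cE(K_1)\perp\cE(K_2)$. If both are positive, the supports are disjoint. If neither is positive, apply \eqref{eq:neg}. If only $K_1$ is positive, then $K_1\subseteq K_2^c$, and so $\cE(K_1)\subseteq\cE(K_2^c)$.

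For $f\in F$, consider the half-spaces $K$ which are dual to an edge of the tree of $F$ at $f$ and do not contain $f$. They are pairwise disjoint by \eqref{eq:tree}. Put
\[
\cW_f=\cE\ominus\bigoplus_K\cE(K),\qquad \cW=\cW_1 .
\]
The construction is equivariant, so $\cW_f=\cW f$. Let $\mathcal S_m$ be the set of half-spaces which do not contain $1$ and are dual to an edge of the tree joining lengths $m$ and $m+1$. Induction on $m$ gives
\begin{equation}\label{eq:ball}
\cE=\bigoplus_{f\in F,\ |f|\le m}\cW_f\ \oplus\ \bigoplus_{K\in\mathcal S_m}\cE(K).
\end{equation}
Each $K\in\mathcal S_m$ is separated from $1$ by at least $m+1$ hyperplanes, so it lies in $O_m=\{w\mid |w|>m\}$. By \eqref{eq:neg}, the projection onto the second summand of \eqref{eq:ball} is at most $P_{O_m}+P'_{O_m}$. This tends to $0$ strongly, and (1) follows.

Every half-space $K$ which crosses $H$ and does not contain $1$ belongs to some $\mathcal S_m$. Hence $\cW\perp\cE(K)$ for all such $K$. In particular (2) holds.

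For (3) it suffices, by \eqref{eq:cone}, to show $\cW\subseteq\ell^2(J)$ for each positive half-space $J$ containing $z_v$. This is clear for $J=H$. Otherwise $J$ contains $1$ as well. If $J$ crosses $H$, then $\cW\perp\cE(J^c)$, that is, $\cW\subseteq\cE(J)$. If it does not, then either $H\subseteq J$ or $J^c\subseteq H$. In the first case $\cE\subseteq\ell^2(J)$. In the second case
\[
\ell^2(J^c)\subseteq\phi\,\ell^2(J^c)\subseteq\phi\,\ell^2(H)\perp\cE,
\]
so again $\cE\subseteq\ell^2(J)$.
\end{proof}

\subsection{Removing one variable}
Let $G'$ be generated by the variables other than $z_v$. By Lemma \ref{lem:wander}(3), the map $\eta\mapsto\eta z_v^{-1}$ is an isometry $\cW\to\ell^2(G^+)$. We regard it as a series $\omega_v$ on $G^+$ with coefficients in $B(\cW,\cU)$.

\begin{lemma}\label{lem:step}
Left multiplication by the row $\begin{pmatrix}I&\omega_vz_v\end{pmatrix}$ is an isometry from $\ell^2(G';\cU\oplus\cW)$ into $\ell^2(G;\cU)$. There is an inner function $\Theta$ over $G'$, with coefficients in $B(\cU\oplus\cW)$, such that
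\begin{equation}\label{eq:step}
\begin{pmatrix}\phi&\omega_v\end{pmatrix}=\begin{pmatrix}I&\omega_vz_v\end{pmatrix}\Theta .
\end{equation}
\end{lemma}

\begin{proof}
The partition \eqref{eq:partition} writes $I$ as a sum of projections $P_S$, and also as the sum of the corresponding $P'_S$. Comparing the two sums gives
\[
P_{G'}+\sum_b\big(P_{Hb}-P'_{Hb}\big)=P'_{G'}+\sum_b\big(P'_{(Hz_v^{-1}b)^c}-P_{(Hz_v^{-1}b)^c}\big).
\]
The summands on the left are the projections onto $\ell^2(G')$ and $\cE b\subseteq\ell^2(Hb)$. They are mutually orthogonal. Those on the right are the projections onto $\phi\ell^2(G')$ and $\cE z_v^{-1}b\subseteq\phi\ell^2((Hz_v^{-1}b)^c)$, which are mutually orthogonal too. Since $z_v$ commutes with $F$, Lemma \ref{lem:wander}(1) yields two orthogonal decompositions of one space:
\[
\cK=\bigoplus_{b\in G'}(\cU\oplus\cW)\,b=\bigoplus_{b\in G'}(\phi\,\cU\oplus\cW z_v^{-1})\,b .
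\]
Thus the rows $\begin{pmatrix}I&\omega_vz_v\end{pmatrix}$ and $\begin{pmatrix}\phi&\omega_v\end{pmatrix}$ both define unitaries from $\ell^2(G';\cU\oplus\cW)$ onto $\cK$. Then \eqref{eq:step} defines a unitary $\Theta$ which commutes with right translation by $G'$.

It remains to show that $\Theta$ is supported on $G'^+=G'\cap G^+$. Let $\xi\in\phi\,\cU\oplus\cW z_v^{-1}$ and $b\in G'\setminus G^+$. We need $\xi\perp(\cU\oplus\cW)b$. As $\xi\in\ell^2(G^+)$, we have $\xi\perp\cU b$.

By \eqref{eq:cone} there is a positive half-space $J$ with $1\in J$ and $b\notin J$. Then $\xi\in\ell^2(J)$, so the first decomposition of $\cK$ gives
\[
P_{Hb}\,\xi\in\cE b\cap\ell^2(J).
\]
If $J$ crosses $Hb$, this vector is orthogonal to $\cW b$, by Lemma \ref{lem:wander}(2) applied to $Jb^{-1}$. Suppose $J$ does not cross $Hb$. We have $1\in J\setminus Hb$, so $J\neq Hb$. Hence $J^c$ contains both $b\notin Hb$ and $z_vb\in Hb$. The only one of the four intersections which can be empty is therefore $J\cap Hb$, and so $P_{Hb}\xi=0$. In both cases $\xi\perp\cW b$, because $\cW b\subseteq\ell^2(Hb)$.
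\end{proof}

\subsection{Proof of Theorem \ref{thm:real} and of the Randstellensatz}\label{sub:proofreal}

\begin{proof}[Proof of Theorem {\rm\ref{thm:real}} for triangle-free graphs]
We construct isometries $\omega_v:E_v\to\ell^2(G^+;\cU)$ and a unitary $V$ on $\cU\oplus E$ such that the row $\omega=(\omega_1\ \cdots\ \omega_g)$ satisfies
\begin{equation}\label{eq:row}
\begin{pmatrix}\phi&\omega\end{pmatrix}=\begin{pmatrix}I&\omega Z\end{pmatrix}V .
\end{equation}
This identity says that $\omega=B(I-ZD)^{-1}$ and that \eqref{eq:tf} holds.

We use induction on $g$. If $g=0$, take $V=\phi$. Otherwise apply Lemma \ref{lem:step} with $v=1$, and put $E_1=\cW$. By induction there are isometries $\omega'_v:E_v\to\ell^2(G'^+;\cU\oplus E_1)$ for $v\ge2$, and a unitary $V$, with
\[
\begin{pmatrix}\Theta&\omega'\end{pmatrix}=\begin{pmatrix}I&\omega'Z'\end{pmatrix}V ,
\]
where $Z'=\bigoplus_{v\ge2}z_vI_{E_v}$. Multiply on the left by $\begin{pmatrix}I&\omega_1z_1\end{pmatrix}$. This gives \eqref{eq:row} with the isometries $\omega_v=\begin{pmatrix}I&\omega_1z_1\end{pmatrix}\omega'_v$ for $v\geq2$.

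Now let $\dim\cU=k<\infty$. Put $a(w)=\|\phi_w\|_2^2$ and $m_v(w)=\|(\omega_v)_w\|_2^2$; these numbers are finite. Then $\sum_wa(w)=k$ and $\sum_wm_v(w)=\dim E_v$. Taking Hilbert--Schmidt norms of the coefficients of $w$ in \eqref{eq:row} gives
\begin{equation}\label{eq:flow}
a(w)+\sum_vm_v(w)=k\,\delta_{w,1}+\sum_vm_v(wz_v^{-1}).
\end{equation}
Summing over $|w|\le n$, we get
\begin{equation}\label{eq:level}
\sum_{|w|=n}\sum_vm_v(w)=k-\sum_{|w|\le n}a(w)\longrightarrow0\qquad(n\to\infty).
\end{equation}
Next multiply \eqref{eq:flow} by $\min(|w|_u,N)$, sum over $|w|\le n$, and let $n\to\infty$. By \eqref{eq:level} the boundary term disappears, leaving
\[
\sum_w\min(|w|_u,N)\,a(w)=\sum_{|w|_u<N}m_u(w).
\]
Letting $N\to\infty$ proves \eqref{eq:dim}.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:rand}}]
One direction follows by evaluation. Conversely, suppose $\phi$ is unitary at all unitary tuples in $\cV_\Gamma$. Since $G$ is residually finite, $\phi$ is unitary over the group algebra, so it is inner. By \eqref{eq:level}, the series $\omega$ in \eqref{eq:row} is a polynomial of degree less than $\delta$. By \eqref{eq:dim}, $\dim E\le k\delta$. Multiplying \eqref{eq:row} by its adjoint gives $\phi\phi^*+\omega\omega^*=I+\omega ZZ^*\omega^*$ modulo the commutation relations.
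\end{proof}

\section{Unitary Determinantal Representations}\label{sec:det}

This section proves the polydisc version of the Lax theorem. All graded spaces are now finite-dimensional. For an operator $U$ on a graded space and $W\in\cV_\Gamma$, put
\[
\Delta_U(W)=\det\big(I-Z(W)U\big).
\]
Identities between such functions are meant on all of $\cV_\Gamma$. On each line $\{\tau W\mid\tau\in\CC\}$ they are polynomials in $\tau$ with constant term $1$, so common factors may be cancelled.

Call $U$ \df{strictly stable} if $I-Z(W)U$ is invertible, with uniformly bounded inverse, for all tuples $W\in\cV_\Gamma$ of normal contractions. Call $U$ \df{admissible} if it is a limit of strictly stable operators and $|\det U|\ge1$.

\begin{theorem}\label{thm:disc}
Let $U$ be an admissible operator on $E$.
\begin{enumerate}[\rm(1)]
\item If $\Gamma$ is bipartite, then $\Delta_U=\Delta_V$ for some unitary $V$ on $E$.
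\item For every triangle-free $\Gamma$ there are a graded space $\widetilde E$, a unitary $V'$ on $E\oplus\widetilde E$ and a unitary $V''$ on $\widetilde E$ such that $\Delta_U\Delta_{V''}=\Delta_{V'}$.
\end{enumerate}
\end{theorem}

\subsection{Ports}
Choose pairwise non-adjacent variables $s_1,\dots,s_a$, which we call \df{ports}. The remaining variables $t_1,\dots,t_b$ span a subgraph $\Gamma'$ with group $G'$. We allow $b=0$. Let $E_i$ be the summand of $E$ belonging to $s_i$, and decompose accordingly
\[
E=E^s\oplus E^t,\qquad Z=S\oplus T,\qquad U=\begin{pmatrix}A&B\\C&D\end{pmatrix}.
\]
Let $r=\dim E^s$ and $e=\dim E^t$. Define a series on $G'^+$ and a rational function of $\zeta\in\CC$ by
\[
\Theta=A+B(I-TD)^{-1}TC,\qquad D^\zeta=D+\zeta\,C(I-\zeta A)^{-1}B .
\]

A series on $G^+$ can be evaluated at $\tau W$, for $W\in\cV_\Gamma$, to give a matrix over $\CC[[\tau]]$. Determinants of series are understood in this way. Taking Schur complements gives
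\begin{equation}\label{eq:schur1}
\Delta_U=\Delta_D\cdot\det(I-S\Theta).
\end{equation}
Similarly, for $W'\in\cV_{\Gamma'}(n)$ and $I-\zeta A$ invertible,
\begin{equation}\label{eq:schur2}
\Delta_U(\zeta I,\dots,\zeta I,W')=\det(I-\zeta A)^n\,\Delta_{D^\zeta}(W').
\end{equation}

Suppose $U$ is strictly stable and $|\zeta|\le1$. Evaluating at $(\zeta,\dots,\zeta,0)$ shows that $I-\zeta A$ is invertible. Moreover $(I-TD^\zeta)^{-1}$ is a corner of $(I-ZU)^{-1}$ at $s_i=\zeta$. So $D^\zeta$ is strictly stable for $\Gamma'$, and in particular so is $D=D^0$.

For $|\alpha|\le1$, the element $I-\alpha ZU$ and its adjoint are uniformly bounded below in the regular representations of all finite quotients of $G$. By residual finiteness they are bounded below in $\lambda$. Thus $Z(\lambda)U$ has spectral radius less than $1$, and the same holds for $T(\lambda)D$.

\subsection{A change of frame}

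\begin{lemma}\label{lem:gauge}
Let $U$ be strictly stable. Then there is an $r\times r$ series $\Psi$ on $G'^+$ such that
\begin{enumerate}[\rm(1)]
\item $\det(I-S\Psi)=\det(I-S\Theta)$;
\item $\|\Psi\|_2^2\le r$;
\item $\ld\Psi(\sigma\lambda)\ge e\log\sigma+\log|\det U|$ for $0<\sigma<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The series $\Omega=(I-S\Theta)^{-1}$ is a corner of $(I-ZU)^{-1}$. By the spectral radius bounds above, $\Theta$, $\Omega$ and $\Omega^{-1}$ all act boundedly on $\ell^2(G;E^s)$ by left multiplication. We use the notation of Lemma \ref{lem:monoid}.

Consider the closed subspace $\cM_i=\Omega\,\ell^2(F_i^+;E_i)$ of $\ell^2(G^+;E^s)$. Right translations by the neighbors $t_j$ of $s_i$ are isometries of $\cM_i$. Their ranges are orthogonal, because no element of $G^+$ ends in two distinct non-adjacent letters. The wandering subspace $\cN_i=\cM_i\ominus\bigoplus_j\cM_it_j$ has dimension $\dim E_i$, since $\Omega$ is bounded below and commutes with right translations. As $\cM_if$ is supported on words of length at least $|f|$, we get $\cM_i=\bigoplus_{f\in F_i^+}\cN_if$.

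A unitary $\cN_i\to E_i$ therefore extends to a unitary $\cM_i\to\ell^2(F_i^+;E_i)$ commuting with right translations. Composing it with $\Omega$ gives a bounded invertible operator on $\ell^2(F_i^+;E_i)$ commuting with right translations. That operator is left multiplication by a series $\Phi_i$ on $F_i^+$. Both $\Phi_i$ and $\Phi_i^{-1}$ are square summable, and
\begin{equation}\label{eq:outer}
\|\Phi_i\xi\|=\|\Omega\xi\|\qquad\text{for }\xi\in\ell^2(F_i^+;E_i).
\end{equation}
Put $\Phi=\bigoplus_i\Phi_i$ and $\Psi=\Phi\Theta\Phi^{-1}$. Since $\Phi_i$ commutes with $s_i$, we have $I-S\Psi=\Phi(I-S\Theta)\Phi^{-1}$. This gives (1).

To prove (2), take a unit vector $u$ in one of the $E_i$. Put $\xi=\Phi^{-1}u$ and $\eta=\Theta\xi\in\ell^2(G'^+;E^s)$. Then $\|\Omega\xi\|=1$ by \eqref{eq:outer}. By Lemma \ref{lem:monoid}(1) we can write
\[
\eta=\sum_i\sum_{w\in R_i}\eta_{i,w}\,w,\qquad \eta_{i,w}\in\ell^2(F_i^+;E_i).
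\]
From $\Omega=I+\Omega S\Theta$ we get
\[
\Omega\xi=\xi+\sum_i\sum_{w\in R_i}(\Omega\eta_{i,w})\,s_iw .
\]
The summands have disjoint supports by Lemma \ref{lem:monoid}(2). Hence
\[
1\ge\sum_{i,w}\|\Omega\eta_{i,w}\|^2=\sum_{i,w}\|\Phi_i\eta_{i,w}\|^2=\|\Phi\eta\|^2=\|\Psi u\|^2 .
\]
Summing over an orthonormal basis of such vectors $u$ proves (2).

For (3) we may assume that $U$ is invertible. Evaluate all series at $\sigma\lambda$, where $\lambda$ is the regular representation of $G'$. Then $\Phi$ is invertible, so $\ld\Psi=\ld\Theta$. Also $\ld(I-TD)=0$ by (D2). The operator $T$ is $\sigma$ times a unitary, and $\Theta$ is a Schur complement of
\[
\begin{pmatrix}A&B\\-TC&I-TD\end{pmatrix}=\begin{pmatrix}I&0\\0&-T\end{pmatrix}\big(U-(0\oplus T^{-1})\big).
\]
So $\ld\Theta=e\log\sigma+h(1)$, where $h(\alpha)=\ld\big(U-\alpha(0\oplus T^{-1})\big)$. The function $h$ is subharmonic by (D3). It depends only on $|\alpha|$, because multiplying all the $\lambda(t_j)$ by one unimodular scalar defines a trace-preserving automorphism. Therefore $h(1)\ge h(0)=\log|\det U|$.
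\end{proof}

\subsection{The limit is inner}

\begin{prop}\label{prop:inner}
Let $U$ be admissible. Then there is an $r\times r$ inner function $\Psi$ over $G'$ such that $\det(I-S\Psi)=\det(I-S\Theta)$ and $\sum_w|w|\,\|\Psi_w\|_2^2\le e$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:gauge} to a sequence of strictly stable operators converging to $U$. By item (2) of that lemma, a subsequence of the resulting series converges coefficientwise, say to $\Psi$. Then $\det(I-S\Psi)=\det(I-S\Theta)$ and $\|\Psi\|_2^2\le r$. By \S\ref{sub:regular} the evaluations at $\sigma\lambda$ converge in norm. So upper semicontinuity gives $\ld\Psi(\sigma\lambda)\ge e\log\sigma$.

Apply the inequality $(y-1)^2\le y^2-1-2\log y$, valid for $y>0$, to $|\Psi(\sigma\lambda)|$. This gives
\begin{equation}\label{eq:amgm}
\big\|\,|\Psi(\sigma\lambda)|-I\,\big\|_2^2\ \le\ \|\Psi(\sigma\lambda)\|_2^2-r-2e\log\sigma\ \le\ -2e\log\sigma .
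\end{equation}
In a finite von Neumann algebra, the partial isometry in a polar decomposition extends to a unitary. So \eqref{eq:amgm} shows that the $L^2$-distance from $\Psi(\sigma\lambda)$ to the unitary group tends to $0$ as $\sigma\to1$. The unitary group is closed in $L^2$, and $\Psi(\sigma\lambda)\to\Psi$ in $L^2$. Thus $\Psi$ is unitary, hence inner, and $\|\Psi\|_2^2=r$.

The middle term of \eqref{eq:amgm} is nonnegative, so
\[
\sum_w(1-\sigma^{2|w|})\|\Psi_w\|_2^2\le-2e\log\sigma .
\]
Divide by $-2\log\sigma$ and apply Fatou's lemma as $\sigma\to1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:disc}}
Apply Theorem \ref{thm:real} over $\Gamma'$ to the function $\Psi$ of Proposition \ref{prop:inner}. We obtain a finite-dimensional graded space $\widehat E^t$ and a unitary
\[
V_1=\begin{pmatrix}A_1&B_1\\C_1&D_1\end{pmatrix}\quad\text{on }E^s\oplus\widehat E^t
\]
with $\Psi=A_1+B_1(I-TD_1)^{-1}TC_1$. Using \eqref{eq:schur1} for both $U$ and $V_1$ gives
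\begin{equation}\label{eq:id1}
\Delta_U\,\Delta_{D_1}=\Delta_{V_1}\,\Delta_D .
\end{equation}
If $\Gamma$ has no edges, we may take all variables as ports. Then $\Delta_U=\Delta_{V_1}$, which proves (1) in that case.

In general we must account for the factor $\Delta_D/\Delta_{D_1}$, which the ports do not see. Setting $t=0$ in \eqref{eq:id1} shows that $\det(I-\zeta A)=\det(I-\zeta A_1)$. This polynomial has constant term $1$ and no zeros in the open unit disc. Furthermore,
\[
\det(I-\zeta A)\det D^\zeta=\det\begin{pmatrix}I-\zeta A&-\zeta B\\C&D\end{pmatrix}
\]
is a polynomial in $\zeta$ with leading coefficient $\pm\det U$. By Jensen's formula, the mean of $\log|\det D^\zeta|$ over the unit circle is nonnegative. So we can fix $\zeta$ with $|\zeta|=1$ such that $I-\zeta A$ is invertible and $|\det D^\zeta|\ge1$.

Then $D^\zeta$ is admissible for $\Gamma'$, being the limit of the corresponding operators formed from strictly stable approximants of $U$. The operator $D_1^\zeta$ is unitary. Indeed, for $\xi=(I-\zeta A_1)^{-1}B_1\eta$ we have $V_1(\zeta\xi\oplus\eta)=\xi\oplus D_1^\zeta\eta$. Setting all $s_i=\zeta$ in \eqref{eq:id1} and using \eqref{eq:schur2} gives
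\begin{equation}\label{eq:id2}
\Delta_{D^\zeta}\,\Delta_{D_1}=\Delta_{D_1^\zeta}\,\Delta_D .
\end{equation}
Together with \eqref{eq:id1}, this yields
\begin{equation}\label{eq:id3}
\Delta_U\,\Delta_{D_1^\zeta}=\Delta_{V_1}\,\Delta_{D^\zeta}.
\end{equation}

Item (2) now follows by induction on $g$: take a single port, and apply the induction hypothesis to $D^\zeta$ in \eqref{eq:id3}.

For (1), take one color class of $\Gamma$ as the ports. Then $\Gamma'$ has no edges, so $\Delta_{D^\zeta}=\Delta_{V_2}$ for a unitary $V_2$ on $E^t$. It suffices to show that $D_1^\zeta$ splits off from $V_2$.

Regard an operator $N$ on a graded space, together with the projections $\Pi_j$ onto the summands, as a module over the free product $\CC^b*\CC[\nu]$, with $\nu$ acting as $N$. Submodules are the graded invariant subspaces. If $N$ is unitary, the module is an orthogonal sum of simple modules on which $\nu$ is unitary. We have
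\[
\log\Delta_N(\tau W)=-\sum_{m\ge1}\frac{\tau^m}{m}\sum_{j_1,\dots,j_m}\tr(\Pi_{j_1}N\cdots\Pi_{j_m}N)\,\tr(W_{j_1}\cdots W_{j_m}).
\]
Traces of cyclically inequivalent words are linearly independent as functions on free matrix tuples of all sizes. So $\Delta_N$ determines the character of the module on the ideal generated by $\nu$. By the Jacobson density theorem, it determines the multiplicity of every simple composition factor on which $\nu\ne0$. By \eqref{eq:id2}, these multiplicities agree for $V_2\oplus D_1$ and $D_1^\zeta\oplus D$.

We claim that no simple summand of $D_1^\zeta$ is a composition factor of $D_1$. Such a factor would be the compression of $D_1$ to a nonzero graded subspace $\cL$. It would be a contraction with unimodular determinant, hence unitary. Since $V_1$ is an isometry, this forces $D_1\cL\subseteq\cL$ and $B_1\cL=0$. Then $B_1(I-TD_1)^{-1}$ vanishes on $\cL$. This contradicts the isometry statement in Theorem \ref{thm:real}, and the claim is proved.

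Consequently each simple summand of $D_1^\zeta$ occurs in $V_2$ with at least the same multiplicity. So $V_2\cong D_1^\zeta\oplus V_0$ as modules, with $V_0$ unitary. Cancelling $\Delta_{D_1^\zeta}$ in \eqref{eq:id3} gives $\Delta_U=\Delta_{V_1\oplus V_0}$. The unitary $V_1\oplus V_0$ acts on a space with the same graded dimensions as $E$. \qed

\section{Proof of the Main Theorem}\label{sec:main}

In this section Theorem \ref{thm:disc} is transferred to the half-plane. We then prove the corollaries and treat graphs with a triangle.

\subsection{Proof of Theorem \ref{thm:lax}, items (1) and (2)}\label{sub:cayley}
By Higman's linearization \cite{Coh06}, we can write $p\oplus I=Q_1\Lambda Q_2$. Here $\Lambda=\Lambda_0+\sum_v\Lambda_vx_v$ has some size $m$, and $Q_1,Q_2$ are products of unitriangular matrix polynomials. Then $\det p(X)=\det\Lambda(X)$, and $\Lambda$ is real stable.

Let $M=\Lambda(i,\dots,i)$, which is invertible. Put $E_v=\CC^m$ and $\mathbf x=\bigoplus_vx_vI_{E_v}$, and define
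\[
K=\begin{pmatrix}I\\ \vdots\\ I\end{pmatrix}M^{-1}\begin{pmatrix}\Lambda_1&\cdots&\Lambda_g\end{pmatrix},\qquad U=I-2iK .
\]
Recall that $\det(I+ab)=\det(I+ba)$ and $(I+ab)^{-1}=I-a(I+ba)^{-1}b$. It follows that $I+(\mathbf x-i)K$ is stable, and that for $X$ of size $n$,
\begin{equation}\label{eq:K}
\det p(X)=(\det M)^n\det\big(I+(\mathbf x(X)-i)K\big).
\end{equation}
In particular $\det U=\det p(-i,\dots,-i)/\det p(i,\dots,i)$. This has modulus $1$, because $\det p(t,\dots,t)$ has only real zeros.

Substitute $z_v=(x_v-i)(x_v+i)^{-1}$. Then $I-Z=2i(\mathbf x+i)^{-1}$ and
\begin{equation}\label{eq:cayley}
I-ZU=(I-Z)\big(I+(\mathbf x-i)K\big).
\end{equation}
The substitution preserves the commutation relations. Normal matrices of norm at most $\rho<1$ correspond to normal matrices with spectra in a compact subset of the upper half-plane. So $\rho U$ is strictly stable for every $\rho<1$, and $U$ is admissible.

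Now let $V$ be a unitary on any graded space. Then
\[
(I-Z)^{-1}(I-ZV)=\frac1{2i}\big(\mathbf x(I-V)+i(I+V)\big).
\]
Let $\cL$ be the orthogonal complement of $\ker(I-V)$, and let $V_{\cL}$ be the restriction of $V$ to $\cL$. Put $A_0=i(I+V_\cL)(I-V_\cL)^{-1}$. Let $A_v$ be the compression to $\cL$ of the projection onto the $v$th summand. Then $L_V=A_0+\sum_vA_vx_v$ is a definite pencil.

With respect to $\cL\oplus\cL^\perp$, the right-hand side above is block lower triangular. Its diagonal blocks are $\frac1{2i}L_V\,(I-V_\cL)$ and $I$. Hence there is a constant $c_V\ne0$ with
\begin{equation}\label{eq:back}
\frac{\Delta_V}{\det(I-Z)}=c_V^{\,n}\det L_V(X).
\end{equation}

By \eqref{eq:K} and \eqref{eq:cayley}, $\det p(X)=(\det M)^n\Delta_U/\det(I-Z)$. Combine this with Theorem \ref{thm:disc} and \eqref{eq:back}. The factors $\det(I-Z)$ match because the graded dimensions do. We obtain (1) and (2) for all $X\in\cV_\Gamma$ with every $X_v+iI$ invertible. Such tuples are dense on each line $\CC X$, so the identities hold on all of $\cV_\Gamma$. Finally, $\det L(t,\dots,t)=\det(A_0+tI)$, which gives the size of $L$ in (1). \qed

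\subsection{Proofs of the corollaries}\label{sub:cor}

\begin{proof}[Proof of Corollary {\rm\ref{cor:lmi}}]
By \eqref{eq:lax}, the determinant of $p(X_1+tI,\dots,X_g+tI)$ is $c^n\det(L(X)+tI)$, and $L(X)$ is hermitian.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:star}}]
The condition is necessary, since $\im L(X)$ is definite at the tuples in question. For the converse, only the uniform bound in Definition \ref{def:stable} needs to be checked. We use the compression argument of \cite{HMP07}.

Suppose there are normal tuples $X^{(m)}\in\cV_\Gamma$ with spectra in $K$, and unit vectors $\xi^{(m)}$, such that $p(X^{(m)})\xi^{(m)}\to0$. If $\Gamma$ is a star, decompose along the eigenspaces of the central matrix. Thus we may assume that this matrix is scalar.

Compress $X^{(m)}$ to the span of the vectors $w(X^{(m)})\xi_j^{(m)}$, where $|w|\le\deg p$ and $\xi_1^{(m)},\dots,\xi_k^{(m)}$ are the components of $\xi^{(m)}$. This does not change $p(X^{(m)})\xi^{(m)}$. The compressions lie in $\cV_\Gamma$ and have bounded size and norm. Their imaginary parts are at least $\varepsilon I$, for some $\varepsilon>0$ depending only on $K$. A subsequence converges to a tuple with positive definite imaginary parts at which $p$ is singular, a contradiction.
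\end{proof}

\subsection{Graphs with a triangle}\label{sub:triangle}
Suppose the vertices $1,2,3$ form a triangle. The two remaining assertions come from classical facts about three commuting variables.

For Theorem \ref{thm:lax}, consider real forms $h(x_0,x_1,x_2,x_3)$ of degree $m$ which are strictly hyperbolic with respect to $e_1+e_2+e_3$ and do not vanish on the simplex spanned by $e_1,e_2,e_3$. By \cite{Nui68} they form a nonempty open subset of a space of dimension $\binom{m+3}{3}$. By \cite{Gar59}, $p=h(1,x_1,x_2,x_3)$ has no zeros at which all three imaginary parts are positive. Commuting normal matrices are simultaneously unitarily diagonalizable, so $p$ is real stable on $\cV_\Gamma$.

A representation \eqref{eq:lax} would give $p=c\det(A_0+A_1x_1+A_2x_2+A_3x_3)$ with $c$ real and the $A_j$ hermitian of size $m$. Such polynomials form a semialgebraic set of dimension at most $4m^2+1$. For large $m$ this is less than $\binom{m+3}3$, so some $p$ has no representation.

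For Theorem \ref{thm:real}, note that a series \eqref{eq:tf} with $V$ unitary is contractive at all tuples of strict contractions in $\cV_\Gamma$. By \cite{Var74} there are a polynomial $f$, bounded by $1$ on the tridisc, and commuting strict matrix contractions $W_1,W_2,W_3$ with $\|f(W)\|>1$. By \cite[Theorem 5.5.1]{Rud69}, $f$ is a locally uniform limit of rational inner functions. One of these satisfies $\|\phi(W)\|>1$. Regarded as an inner function over $G$, it has no unitary realization. \qed

\begin{thebibliography}{GKVW16}
\small

\bibitem[Agl90]{Agl90} J. Agler: On the representation of certain holomorphic functions defined on a polydisc, \emph{Oper. Theory Adv. Appl.} \textbf{48} (1990) 47--66.

\bibitem[AK06]{AK06} D. Alpay, D.S. Kalyuzhnyi-Verbovetzkii: Matrix-$J$-unitary non-commutative rational formal power series, \emph{Oper. Theory Adv. Appl.} \textbf{161} (2006) 49--113.

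\bibitem[BGM06]{BGM06} J.A. Ball, G. Groenewald, T. Malakorn: Conservative structured noncommutative multidimensional linear systems, \emph{Oper. Theory Adv. Appl.} \textbf{161} (2006) 179--223.

\bibitem[BSV05]{BSV05} J.A. Ball, C. Sadosky, V. Vinnikov: Scattering systems with several evolutions and multidimensional input/state/output systems, \emph{Integral Equations Operator Theory} \textbf{52} (2005) 323--393.

\bibitem[BK13]{BK13} K. Bickel, G. Knese: Inner functions on the bidisk and associated Hilbert spaces, \emph{J. Funct. Anal.} \textbf{265} (2013) 2753--2790.

\bibitem[BB10]{BB10} J. Borcea, P. Br\"and\'en: Multivariate P\'olya--Schur classification problems in the Weyl algebra, \emph{Proc. Lond. Math. Soc.} \textbf{101} (2010) 73--104.

\bibitem[Bro86]{Bro86} L.G. Brown: Lidskii's theorem in the type II case. In: \emph{Geometric methods in operator algebras}, 1--35, Longman, 1986.

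\bibitem[Cha07]{Cha07} R. Charney: An introduction to right-angled Artin groups, \emph{Geom. Dedicata} \textbf{125} (2007) 141--158.

\bibitem[CR05]{CR05} I. Chatterji, K. Ruane: Some geometric groups with rapid decay, \emph{Geom. Funct. Anal.} \textbf{15} (2005) 311--339.

\bibitem[Coh06]{Coh06} P.M. Cohn: \emph{Free ideal rings and localization in general rings}, Cambridge University Press, 2006.

\bibitem[DR95]{DR95} V. Diekert, G. Rozenberg (editors): \emph{The book of traces}, World Scientific, 1995.

\bibitem[FK52]{FK52} B. Fuglede, R.V. Kadison: Determinant theory in finite factors, \emph{Ann. of Math.} \textbf{55} (1952) 520--530.

\bibitem[G\aa r59]{Gar59} L. G\aa rding: An inequality for hyperbolic polynomials, \emph{J. Math. Mech.} \textbf{8} (1959) 957--965.

\bibitem[GKVW16]{GKVW16} A. Grinshpan, D.S. Kaliuzhnyi-Verbovetskyi, V. Vinnikov, H.J. Woerdeman: Stable and real-zero polynomials in two variables, \emph{Multidimens. Syst. Signal Process.} \textbf{27} (2016) 1--26.

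\bibitem[Haa79]{Haa79} U. Haagerup: An example of a non nuclear $C^*$-algebra which has the metric approximation property, \emph{Invent. Math.} \textbf{50} (1979) 279--293.

\bibitem[HKMV21]{HKMV21} J.W. Helton, I. Klep, S. McCullough, J. Vol\v ci\v c: Noncommutative polynomials describing convex sets, \emph{Found. Comput. Math.} \textbf{21} (2021) 575--611.

\bibitem[HKN14]{HKN14} J.W. Helton, I. Klep, C.S. Nelson: Noncommutative polynomials nonnegative on a variety intersect a convex set, \emph{J. Funct. Anal.} \textbf{266} (2014) 6684--6752.

\bibitem[HM12]{HM12} J.W. Helton, S. McCullough: Every convex free basic semi-algebraic set has an LMI representation, \emph{Ann. of Math.} \textbf{176} (2012) 979--1013.

\bibitem[HMP07]{HMP07} J.W. Helton, S. McCullough, M. Putinar: Strong majorization in a free $*$-algebra, \emph{Math. Z.} \textbf{255} (2007) 579--596.

\bibitem[HV07]{HV07} J.W. Helton, V. Vinnikov: Linear matrix inequality representation of sets, \emph{Comm. Pure Appl. Math.} \textbf{60} (2007) 654--674.

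\bibitem[JV84]{JV84} P. Julg, A. Valette: $K$-theoretic amenability for $SL_2(\mathbb Q_p)$, and the action on the associated tree, \emph{J. Funct. Anal.} \textbf{58} (1984) 194--215.

\bibitem[Kne16]{Kne16} G. Knese: Determinantal representations of semihyperbolic polynomials, \emph{Michigan Math. J.} \textbf{65} (2016) 473--487.

\bibitem[Kum89]{Kum89} A. Kummert: Synthesis of two-dimensional lossless $m$-ports with prescribed scattering matrix, \emph{Circuits Systems Signal Process.} \textbf{8} (1989) 97--119.

\bibitem[LPR05]{LPR05} A.S. Lewis, P.A. Parrilo, M.V. Ramana: The Lax conjecture is true, \emph{Proc. Amer. Math. Soc.} \textbf{133} (2005) 2495--2499.

\bibitem[MSZ]{MSZ} A. Mehta, W. Slofstra, Y. Zhao: Positivity is undecidable in tensor products of free algebras, \emph{preprint}, arXiv:2312.05617.

\bibitem[Nui68]{Nui68} W. Nuij: A note on hyperbolic polynomials, \emph{Math. Scand.} \textbf{23} (1968) 69--72.

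\bibitem[Ope06]{Ope06} D. Op\v ela: A generalization of And\^o's theorem and Parrott's example, \emph{Proc. Amer. Math. Soc.} \textbf{134} (2006) 2703--2710.

\bibitem[OAI26]{OAI26} OpenAI: Hyperbolicity cones without semidefinite lifts, \emph{preprint}, 2026, \url{https://github.com/openai/math}.

\bibitem[Pop95]{Pop95} G. Popescu: Multi-analytic operators on Fock spaces, \emph{Math. Ann.} \textbf{303} (1995) 31--46.

\bibitem[Rud69]{Rud69} W. Rudin: \emph{Function theory in polydiscs}, Benjamin, 1969.

\bibitem[Sag95]{Sag95} M. Sageev: Ends of group pairs and non-positively curved cube complexes, \emph{Proc. London Math. Soc.} \textbf{71} (1995) 585--617.

\bibitem[Var74]{Var74} N.Th. Varopoulos: On an inequality of von Neumann and an application of the metric theory of tensor products to operators theory, \emph{J. Funct. Anal.} \textbf{16} (1974) 83--100.

\bibitem[Vin93]{Vin93} V. Vinnikov: Self-adjoint determinantal representations of real plane curves, \emph{Math. Ann.} \textbf{296} (1993) 453--479.

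\bibitem[Vol19]{Vol19} J. Vol\v ci\v c: Stable noncommutative polynomials and their determinantal representations, \emph{SIAM J. Appl. Algebra Geom.} \textbf{3} (2019) 152--171.

\end{thebibliography}
\end{document}
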